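\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\tor}[2]{{#1}\langle{#2}\rangle}

\title{Finite obstructions to $n$-arc and $n$-circle connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, for every $n$, the graph-like compactifications of connected locally finite graphs in which any $n$ points lie on an arc. This solves a problem of Gartside and Pitz. We also prove that, for each $n$, the Peano continua in which any $n$ points lie on an arc, or on a circle, are characterized by finitely many forbidden ways in which a finite set can cut the space.
\end{abstract}

\maketitle

\section{Introduction}

Call a space \emph{$n$-arc connected} ($n$-ac) if each of its subsets of size at most $n$ lies on an arc, and \emph{$n$-circle connected} ($n$-cc) if each such subset lies on a simple closed curve. We write $\omega$-ac and $\omega$-cc when this holds for all $n$.

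Gartside, Mamatelashvili and Pitz \cite{GMP} determined all $n$-ac and $n$-cc graphs, whereas for rational continua no simple characterization exists \cite{EGKM}. Gartside and Pitz \cite{GP} studied an intermediate class, the \emph{graph-like} continua, which become a disjoint union of open arcs when a closed zero-dimensional set is deleted. They proved that the Freudenthal compactification of a connected locally finite graph is $n$-ac exactly when the graph is. They also constructed, for each $n\ge2$, continuum many graph-like continua that are $n$-ac but not $(n+1)$-ac, and likewise for circles.

This leaves two classes without a characterization: the other compactifications, and graph-like continua in general. We treat both.

\subsection{Graph-like compactifications}

Let $\gamma G$ be a compactification of a connected locally finite graph $G$ with zero-dimensional remainder. For $n\ge7$ it is $n$-ac only if it is one of six finite graphs \cite[Proposition~2.3.1]{GP}. For smaller $n$ the answer depends on the compactification, and \cite[Problem~1]{GP} asks for a combinatorial characterization.

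Our first main result solves this problem. It uses \emph{barriers}, the cut configurations in Mader's theorem on independent paths (Section~\ref{s:barriers}). For $n\le5$, the space $\gamma G$ is $n$-ac if and only if it has no barrier of order at most $n$ (Theorem~\ref{t:five}). For $n=6$ one further configuration must be forbidden: three disjoint open sets, each having at most two boundary points and containing a vertex of degree at least three (Theorem~\ref{t:six}).

For instance, let $G$ be infinite with minimum degree at least three. Then its one-point compactification is $6$-ac if and only if $G$ is cubic, no six edges cut off three finite components, and any three bridges lie on a path (Corollary~\ref{c:cubic}).

\subsection{Graph-like and Peano continua}

A \emph{Peano continuum} is a locally connected metric continuum. Graph-like continua are regular, and regular continua are Peano. For a finite subset $Z$ of a Peano continuum $X$, the \emph{torso} $\tor XZ$ is the graph on $Z$ in which two points are adjacent if some component of $X\setminus Z$ has both on its boundary.

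Our second main result, Theorem~\ref{t:peano}, says that $n$ points of $X$ lie on an arc [circle] unless they fail to lie on a path [cycle] in some torso whose size is bounded in terms of $n$. So each of the properties $n$-ac and $n$-cc has a finite list of forbidden torsos, valid for all Peano continua. In particular, the examples of \cite{GP} do not mark the end of combinatorial characterizations. We make the list explicit only in the cases treated in Section~\ref{s:comp}.

For finite graphs, Watkins and Mesner \cite{WM} described the obstructions to a cycle through three vertices, and through $k+1$ vertices of a $k$-connected graph. Knappe and Pitz \cite{KP} settled the analogue of $n$-cc for closed trails. Algorithms for cycles through given vertices appear in \cite{Ka,Wa,BCW}. Our reduction resembles the irrelevant vertex technique, except that we replace vertices by cliques on their neighbourhoods, as Kratsch and Wahlstr\"om \cite{KW} do for cut problems. The device of forcing an end of an arc by placing points around a vertex comes from \cite{GMP}.

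\section{Finite Graphs, and their Torsos}

For a vertex set $Z$ of a graph $H$, two vertices are adjacent in the torso $\tor HZ$ if a path of $H$ joins them and has no inner vertex in $Z$. In a torso, an edge traversed twice counts as a cycle.

\subsection{Flexible sets}

Let $M$ be a partition of a vertex set $S$ into pairs. Disjoint paths \emph{close} $M$ if their set of ends is $S$ and, together with one new edge for each pair of $M$, they form a single cycle. A non-empty vertex set $K$ is \emph{flexible} if every pairing of a non-empty subset of its neighbourhood $N(K)$ is closed by paths with inner vertices in $K$.

\begin{lemma}\label{l:levels}
Let $\Gamma_1,\dots,\Gamma_m$ be disjoint connected subgraphs of a graph. Let $\mathcal P$ be a set of disjoint paths, with ends outside the $\Gamma_j$, which meet $\Gamma_1,\dots,\Gamma_m$ in this order, each in a subpath. Let $Q$ be a set of further vertices, each with a neighbour in every $\Gamma_j$.

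If $S$ consists of at most $2m$ vertices of $Q$ or ends of paths in $\mathcal P$, then every pairing $M$ of $S$ is closed by paths whose inner vertices lie in the $\Gamma_j$ or in the interiors of the paths in $\mathcal P$.
\end{lemma}

\begin{proof}
Contract each of the subpaths to a vertex, and use induction on $|S|$. The case $|S|=2$ is clear.

Suppose at least three vertices of $S$ are first vertices of paths or lie in $Q$. Represent each first vertex by the vertex of its path in $\Gamma_1$, and each vertex of $S\cap Q$ by itself. Call two representatives adjacent if a path through $\Gamma_1$ joins them and avoids the others. This defines a connected graph on at least three vertices, so one of its edges is not a pair of $M$. Use the corresponding path, pair the two former partners of its ends, and apply induction to $\Gamma_2,\dots,\Gamma_m$. Last vertices are treated symmetrically.

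In the remaining case $S$ consists of two first and two last vertices. If the first two are not paired, join them through $\Gamma_1$ and the last two through $\Gamma_m$. Otherwise we need two disjoint paths from the first two to the last two. Menger's theorem provides them, since any single vertex misses some $\Gamma_j$, some path starting in $S$ and some path ending in $S$.
\end{proof}

We use the rooted grid theorem of Marx, Seymour and Wollan \cite{MSW}. Let $1\le s\le g$, let $\mathcal T$ be a tangle whose order is large in terms of $g$, and let $S$ be a set of $s$ vertices such that no $(A,B)\in\mathcal T$ of order less than $s$ has $S\subseteq V(A)$. Then there is a model of the $g\times g$ grid in which each of the first $s$ branch sets of the first column contains a vertex of $S$, and no row lies in $A$ for any $(A,B)\in\mathcal T$ of order less than $g$.

\begin{prop}\label{p:flex}
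For every $k$ there is $h(k)$ such that, in every graph $H$ with more than $h(k)$ vertices, every set $T$ of at most $k$ vertices is disjoint from some flexible set.
\end{prop}

\begin{proof}
Suppose there are arbitrarily large counterexamples $(H,T)$. All bounds below are uniform over them.

\smallskip
\textbf{Claim 1:} \emph{For each $s$, deleting $s$ vertices leaves boundedly many components.}

Otherwise $s+1$ components avoid $T$ and have the same neighbourhood. Their union is flexible by Lemma~\ref{l:levels} with $\mathcal P=\emptyset$.

\smallskip
\textbf{Claim 2:} \emph{The counterexamples have bounded tree-width.}

Otherwise one of them has a tangle $\mathcal T$ of very large order \cite{RS}. Choose $(A,B)\in\mathcal T$ of least order with $T\subseteq V(A)$. Put $S=V(A\cap B)$ and $K=V(B)\setminus V(A)$. Then $|S|\le k$ and $K\neq\emptyset$. We show that $K$ is flexible, which is trivial if $S=\emptyset$.

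No $(A',B')\in\mathcal T$ of order less than $|S|$ has $S\subseteq V(A')$, for then $(A\cup A',B\cap B')$ would be a better choice. So there is a grid model as above with $g=k+2$. Delete the branch sets meeting $S$. The rest of the model is connected, avoids $S$ and contains a row, so it lies in $K$. Each vertex of $S$ reaches the second column through its own branch set and $K$. Now apply Lemma~\ref{l:levels} to the first $|S|$ rows and the inner columns. This proves the claim.

\smallskip
Take tree-decompositions of bounded width in which no bag contains another. By Claim~1 the trees have bounded degree, so they contain arbitrarily long paths. These give long \emph{chains} of separations $(A_i,B_i)$ of bounded order, meaning that $A_i\subsetneq A_{i+1}$ and $B_i\supseteq B_{i+1}$ as vertex sets. Put $S_i=A_i\cap B_i$. Let $w$ be least such that there are arbitrarily long chains of separations of order at most $w$.

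Cut a very long such chain into many long blocks. In some block, $w$ disjoint paths join the first separator to the last. For otherwise Menger's theorem gives a separation of order less than $w$ between the first and last members of each block, and these form a long chain.

Keep this block. Each of the paths meets each $S_i$ exactly once. After thinning out the chain, each path meets the $S_i$ either in pairwise distinct vertices or always in the same vertex. Let $Q$ be the set of vertices of the latter kind. We may also assume that no vertex of $T$ lies strictly between the first and last separators. By Claim~1 not all $S_i$ equal $Q$, so some path $P$ is of the former kind.

For $i<j$ let $\Gamma_{ij}$ be the component of $H[B_i\cap A_j]-Q$ that meets $P$. By Ramsey's theorem there is a subchain, indexed $0,\dots,2w+1$, on which all $\Gamma_{ij}$ meet the same paths and have the same neighbours in $Q$. Let $K=V(\Gamma_{0,2w+1})\setminus(S_0\cup S_{2w+1})$. Its at most $2w$ neighbours lie among these vertices of $Q$ and the vertices of these paths in $S_0\cup S_{2w+1}$. By Lemma~\ref{l:levels}, applied to $\Gamma_{12},\Gamma_{34},\dots,\Gamma_{2w-1,2w}$, the set $K$ is flexible, a contradiction.
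\end{proof}

\subsection{Paths and cycles through given vertices}

\begin{theorem}\label{t:finite}
For every $n$ there is $m(n)$ with the following property. If an independent set $T$ with $2\le|T|\le n$ lies on no path \textnormal{[}cycle\textnormal{]} of a finite graph $H$, then it lies on no path \textnormal{[}cycle\textnormal{]} of $\tor HZ$ for some $Z\supseteq T$ with $|Z|\le m(n)$.
\end{theorem}

\begin{proof}
The case of paths reduces to that of cycles by adding to $T$ a new vertex adjacent to all of $T$. Replace each $t\in T$ by two adjacent copies, as in \cite{Wa}, and colour the edge between them red. No cycle contains all the red edges.

Let $K$ be a flexible set avoiding the ends of the red edges. Delete $K$ and make $N(K)$ a clique. Suppose some cycle now contains all red edges, and choose one with as few new edges as possible. Its new edges are disjoint, since two consecutive ones could be shortcut. The rest of the cycle pairs up their ends. Closing this pairing through $K$ gives a cycle through all red edges in the previous graph, which is impossible.

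By Proposition~\ref{p:flex} we can repeat this until at most $h(2n+2)$ vertices remain. The final graph contains the torso on its vertex set and has no cycle through all red edges. Let $Z$ be the corresponding vertex set of $H$.
\end{proof}

\section{General Peano Continua}

For disjoint closed sets $A,B$, an $A$--$B$ \emph{link} is an arc that meets $A$ in its first point only and $B$ in its last point only. The \emph{$n$-arc theorem} \cite{Wh2} states that, in an open subset of a Peano continuum, there are $k$ disjoint $A$--$B$ links unless fewer than $k$ points meet all links. Other standard facts on Peano continua can be found in \cite{Wh1}.

\subsection{Approximation by finite graphs}

Let $T$ be a finite set of \emph{terminals}. A \emph{linkage} is a family of internally disjoint arcs, or paths, with ends but no inner points in $T$, such that each terminal is an end of at most two. Its \emph{pattern} is the multigraph on $T$ recording the pairs of ends. In a torso, two paths may consist of the same edge.

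\begin{lemma}\label{l:transfer}
Let $T$ be a finite subset of a Peano continuum $X$, and $\mathcal P$ a set of patterns. Suppose every finite graph $H$ with $T\subseteq H\subseteq X$ contains a set $Z\supseteq T$ of at most $m$ points such that $\tor HZ$ has no linkage with pattern in $\mathcal P$. Then $X$ contains such a set of at most $m+|T|2^{m+1}$ points.
\end{lemma}

\begin{proof}
Suppose not, and let $Z\supseteq T$ have at most $m$ points.

\smallskip
\textbf{Claim:} \emph{The torso $\tor XZ$ has a linkage with pattern in $\mathcal P$ whose edges are realized by arcs, meeting $Z$ only in their ends, so that any two arcs at a terminal $t$ have only $t$ in common near $t$.}

Call a component $K$ of $X\setminus Z$ \emph{rare} if at most two components have boundary $\partial K$. For each $t\in T$ and each rare $K$, add to $Z$ a point of $K$ that meets all arcs from $t$ through $K$ to $Z\setminus\{t\}$, if there is one. The torso on the enlarged set has a linkage with pattern in $\mathcal P$. Suppressing the added points gives such a linkage in $\tor XZ$, with each edge assigned to a component.

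Each edge shares a terminal with at most two others. So the edges assigned to components that are not rare can be reassigned greedily, among components with the same boundary, so that edges at a common terminal get different components.

If two edges at $t$ are assigned to the same rare $K$, then no point was added for $t$ and $K$, as both would have used it. Hence no point separates $t$ from the contracted set $\partial K\setminus\{t\}$ in the Peano continuum $\overline K/(\partial K\setminus\{t\})$, and these two points lie on a circle. So two arcs from $t$ into $K$ meet only in $t$. Use their initial segments for the two edges, and complete all arcs inside their components. This proves the claim.

\smallskip
Choose disjoint closed balls around the points of $Z$ such that
\begin{itemize}
\item[$(*)$] each arc meets only the balls around its ends, and two arcs at a terminal $t$ meet in the ball around $t$ only in $t$.
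\end{itemize}
Suppose a graph $H$ contains arcs with the same ends that satisfy $(*)$, and $Z'\supseteq T$ is a finite subset of $H$ inside the balls. Then $\tor H{Z'}$ has a linkage with the same pattern, because different paths share no point of $Z'$ other than common ends. By compactness of $X^m$, there are finitely many sets $Z$ such that every $Z'\supseteq T$ of size at most $m$ lies in the balls of one of them. So we reach a contradiction once the finitely many arcs belonging to these sets have been moved into one finite graph, preserving $(*)$.

Call two arcs starting at a terminal $t$ \emph{equivalent} if, for every neighbourhood $N$ of $t$, they start in the same component of $N\setminus\{t\}$. From each class of our arcs choose two that meet near $t$ only in $t$, or a single one if there are no such two. Short initial segments of the chosen arcs form a star at $t$. We reroute all arcs near $t$ so that they start along this star.

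For a single arc, or two inequivalent arcs of one linkage, this is done inside the relevant components of $N\setminus\{t\}$. Let $A,A'$ be equivalent arcs of one linkage, and $L,L'$ the legs of their class. Take short initial segments of $A$ and $A'$, and a neighbourhood of $t$ that misses their remainders. In it take two disjoint connected unions of finitely many arcs, each missing $t$ and meeting initial segments of $A,A',L,L'$. Trim the four segments near $t$, those of $L,L'$ last and least. In the union of these six sets, no point separates the outer ends of the segments of $A,A'$ from the inner ends of those of $L,L'$. The $n$-arc theorem gives the required disjoint reroutings.

Finally, start with the union $H$ of the stars, and add the middle parts of the arcs one at a time. If $A$ is such a part and $U\supseteq A$ is open, then $A$ meets only finitely many components of $H\cap U$. Follow $A$, and on reaching one of these components pass within it to the last point of $A$ there. The resulting arc lies in $U$, and its union with $H$ is a finite graph. If the sets $U$ are small, $(*)$ is preserved.
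\end{proof}

\subsection{Finitely many forbidden torsos}

\begin{theorem}\label{t:peano}
For every $n$ there is $f(n)$ with the following property. A subset $T$ of a Peano continuum $X$ with $2\le|T|\le n$ lies on an arc \textnormal{[}circle\textnormal{]} if and only if it lies on a path \textnormal{[}cycle\textnormal{]} in every torso $\tor XZ$ with $T\subseteq Z$ and $|Z|\le f(n)$.
\end{theorem}

\begin{proof}
An arc [circle] through $T$ induces a path [cycle] in each torso. If there is none, then Theorem~\ref{t:finite} applies to a subdivision of every finite graph in $X$ containing $T$. Use Lemma~\ref{l:transfer}, with $\mathcal P$ the set of Hamilton paths [cycles] on $T$.
\end{proof}

\begin{cor}
For each $n\ge2$ there is a finite set of finite graphs such that a non-degenerate Peano continuum is $n$-ac \textnormal{[}$n$-cc\textnormal{]} if and only if none of its torsos is isomorphic to one of them. It is $\omega$-ac \textnormal{[}$\omega$-cc\textnormal{]} if and only if every torso with at least two vertices has a Hamilton path \textnormal{[}cycle\textnormal{]}.
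\end{cor}

\begin{proof}
Forbid the graphs on at most $f(n)$ vertices in which some set of between $2$ and $n$ vertices lies on no path [cycle]. The second statement is immediate from Theorem~\ref{t:peano}.
\end{proof}

\subsection{Barriers}\label{s:barriers}

A \emph{frame} in $X$ consists of a finite set $Y$ and finitely many relatively closed subsets of $X\setminus Y$, called \emph{cells} and \emph{connectors}, which cover $X\setminus Y$. The cells are pairwise disjoint, and so are the connectors. Only finitely many points, the \emph{contacts}, lie in both a cell and a connector, and each cell has a point that is not a contact. If the connectors have $b_1,\dots,b_c$ contacts, the \emph{capacity} of the frame is
\[ |Y|+\sum_{i=1}^c\lfloor b_i/2\rfloor. \]
A \emph{barrier of order $t$} is a frame with $t$ cells and capacity at most $t-2$. For example, $t-2$ points that cut $X$ into at least $t$ components give one.

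Choose a terminal in each cell that is not a contact. An arc between two terminals passes through $Y$ or through two contacts of one connector. So the capacity bounds the size of a linkage, and \emph{a space with a barrier of order $t$ is not $t$-ac}.

We use two operations on frames.
\begin{itemize}
\item[(O1)] A connector with at most one contact can be merged into a cell.
\item[(O2)] Let $V$ be open with at most three boundary points and no terminal in $\overline V$. Remove $V$ from all parts of the frame, and merge $\overline V\setminus Y$ with the $q$ connectors that meet $\partial V$. The new connector has at most $3-q+\sum b_i$ contacts, the sum being over the merged connectors. So the capacity rises by at most one, and it does not rise if $V$ met $Y$.
\end{itemize}

Mader's theorem \cite{Ma}, \cite[Theorem~3.4.1]{Di} states the following. Let $T$ be an independent set of $t$ vertices in a finite graph $H$ without $t-1$ independent $T$-paths. Then there are $Y\subseteq V(H)\setminus T$ and disjoint induced subgraphs $K$ of $H-Y-T$ such that every $T$-path meets $Y$ or uses an edge of some $K$, and $|Y|+\sum\lfloor|\partial K|/2\rfloor\le t-2$. Here $\partial K$ is the set of vertices of $K$ with a neighbour outside $K\cup Y$. Taking the graphs $K$ as connectors, and distributing the components formed by the other edges among $t$ cells, gives a barrier with terminals $T$.

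A \emph{free arc} is an open subset homeomorphic to $(0,1)$, and its points are \emph{edge points}. A \emph{tip} is the free end of a pendant edge.

\begin{lemma}\label{l:mader}
Let $T$ be a set of $t\ge2$ edge points or tips of a Peano continuum $X$. If $T$ has no linkage of $t-1$ arcs, then $X$ has a barrier with terminals $T$. Given finitely many free arcs missing $T$, each with distinct ends not both in $T$, we may require that they contain no contact and no point of $Y$.
\end{lemma}

\begin{proof}
By Mader's theorem every finite graph $H$ with $T\subseteq H\subseteq X$ has such a barrier. By (O1) we may assume that $T$, $Y$ and the contacts form a set $Z$ of size at most $4t$. The capacity bound also holds in $\tor HZ$. So Lemma~\ref{l:transfer} gives a finite $Z\subseteq X$ such that $\tor XZ$ has no linkage of $t-1$ paths.

Add to $Z$ the ends of the given free arcs and a nearby point on each side of each terminal. Then delete the points of $Z$ on the given free arcs. The torso still has no such linkage, and $T$ is now independent with degrees at most two. So Mader's theorem gives a barrier in the torso.

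The boundary of a component of $X\setminus Z$, less $Y$, is a clique in the torso. It lies in a single cell or connector. Otherwise, as all edges at one of its vertices lie in one cell $U$ and one connector $K$, it would have vertices in $U\setminus K$ and in $K\setminus U$, and no part could contain the edge between them. Add each component to such a part.
\end{proof}

A linkage of $t-1$ arcs on $t$ terminals is a disjoint union of one arc, possibly a point, and circles that each contain at least two terminals. We also need a rooted version. In a graph-like continuum, an arc ending at a contracted closed set lifts to an arc ending in that set, since regular continua are hereditarily locally connected.

\begin{lemma}\label{l:rooted}
Let $X$ be graph-like and $j\in\{1,2\}$. Let $O_1,\dots,O_j$ be disjoint subcontinua, and $T$ a set of $t\ge1$ edge points outside them. Then one of the following holds.
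\begin{enumerate}
\item[(i)] There is an arc starting on $O_1$, which meets $T$ if $j=1$ and ends on $O_2$ if $j=2$, and otherwise avoids the $O_i$. The rest of $T$ lies on disjoint circles that avoid this arc and the $O_i$ and each contain at least two points of $T$.
\item[(ii)] After contracting each $O_i$ to a point $c_i$, there is a frame with terminals $T$ in which no $c_i$ lies in a cell. Its capacity is at most $t+j-2$, even when each $c_i\notin Y$ is counted as an extra contact of its connector.
\end{enumerate}
In \textnormal{(ii)}, given free arcs can be avoided as in Lemma~\ref{l:mader}. Also $c_j\notin Y$ if $j=1$ and $T$ has a linkage of $t-1$ arcs avoiding $O_1$, or if $j=2$ and some arc from $O_1$ through $T$ avoids $O_2$.
\end{lemma}

\begin{proof}
Attach at $c_i$ a pendant edge with tip $r_i$, and add the $r_i$ to $T$. A linkage of $t+j-1$ arcs gives (i): if its arc is just the point $r_1$, first link $r_1$ to one of the circles and run round that circle.

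Otherwise there is a barrier of order $t+j$ with no contact or point of $Y$ on the open pendant edges. The capacity bound gives the last assertion. Each $c_i$ lies in $Y$ or in the cell of $r_i$. Shrink that cell to a final segment of the pendant edge, and merge the rest of it with the connectors it meets. The new connector has at most $1+\sum(b_l-1)$ contacts, summed over those connectors, so the capacity does not rise. Now delete the pendant edges.
\end{proof}

\section{Graph-like Compactifications}\label{s:comp}

Throughout, $\gamma G$ is a graph-like compactification of a connected locally finite graph $G$. Points of the remainder are \emph{hubs}, and vertices of degree at least three are \emph{branch vertices}. A \emph{direction} at a point of $G$ is an initial segment of an edge there. As $G$ is connected and dense, no set of hubs separates $\gamma G$.

\subsection{Marks, circles and ears}

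A regular continuum is $n$-ac as soon as any $n$ points of a dense subset lie on an arc \cite[Lemma~2.1.1]{GP}. So we only consider edge points, chosen in $G$ for a compactification, and call the given points \emph{marks}. We use induction on $n$, so we may assume that no free arc contains two marks: an arc through one of them can be extended to the other. A \emph{solution} is an arc through all the marks.

The marks cut a circle into \emph{segments}. Between two points of one segment we can run round the circle through all its marks. An \emph{ear} of a set is an arc with its two ends, and no other point, in that set. Let $C$ be a circle with exactly two marks and $E$ an ear of $C$ with ends $u,v$.
\begin{itemize}
\item[(E1)] If $u,v$ lie in one segment, then a circle contains all marks of $C\cup E$.
\item[(E2)] Otherwise, let $z\in (C\cup E)\setminus\{u,v\}$ be neither a mark nor between two marks on $E$. Then an arc in $C\cup E$ starts at $z$ and contains all its marks.
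\end{itemize}

When applying the $n$-arc theorem at a mark, we apply it to a short arc around the mark. Given two disjoint links from this arc to a set $B$, and a link to a point $d\in B$, we can reroute one of the two to end at $d$: follow the third link back from $d$ until it first meets them.

\begin{lemma}\label{l:fork}
Let $x,y$ be edge points and $z$ a third point of a connected open subset $D$ of a Peano continuum. If no arc in $D$ starts at $z$ and contains $x$ and $y$, then $x$ and $y$ lie in disjoint connected open sets that miss $z$ and have one boundary point each in $D$.
\end{lemma}

\begin{proof}
There are no two disjoint links from $x$ to $\{y,z\}$, so some point $\xi\ne x$ meets all such links. It is not $y$, or every arc from $z$ to $x$ would contain $y$. The component $W_x$ of $D\setminus\{\xi\}$ containing $x$ therefore misses $y$ and $z$. Define $\eta$ and $W_y$ symmetrically. An arc from $z$ to $y$ contains $\eta$ and cannot enter $W_x$. So $\eta\notin W_x$, and $W_x\cap W_y=\emptyset$.
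\end{proof}

\begin{lemma}\label{l:one}
Let $X$ be graph-like, with no cut point and no barrier of order $4$. Let $C,C'$ be disjoint circles containing all marks but one, $a$. Suppose that $C$ has exactly two marks, and that the component $D$ of $X\setminus(C\cup C')$ containing $a$ has a boundary point on $C$. Then there is a solution.
\end{lemma}

\begin{proof}
If $\partial D$ meets $C'$, then some $C$--$C'$ link contains $a$, and we run round both circles. Otherwise $a$ lies on an ear $E$ of $C$ that misses $C'$. Let $u,v$ be its ends. By (E1) and (E2) we may assume that $C\cup E$ is a theta curve with one mark on each branch, and that all links to it from $C'$ end in $u$ or $v$. Both ends occur.

As $X\setminus\{u,v\}$ has at most three components, two of the branches are joined by a link that misses the third branch and the component containing $C'$. Using it, we find an arc through the marks of these two branches that starts at one of $u,v$, say $v$, and avoids the other. Precede it by $C'$, a link to $u$, and the third branch.
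\end{proof}

\begin{lemma}\label{l:cut}
Let $X=\gamma G$ have no barrier of order at most $4$. Let $C$ be a circle, and suppose some point separates $a\in G$ from $C$. Then some vertex $u$ separates $a$ from $C$ and is not itself separated from $C$ by another point. Exactly two directions at $u$ lead into the component $B_u$ of $X\setminus\{u\}$ containing $C\setminus\{u\}$. If there is no barrier of order $5$, then $C\setminus\{u\}$ is a free arc.
\end{lemma}

\begin{proof}
Let $u$ be the last separating point on a path in $G$ from $a$ to $C$. It is a vertex with at least two directions into $B_u$. Put $A_u=X\setminus\overline{B_u}$. If there were three such directions, take $Y=\{u\}$, and as cells $A_u$ and three short arcs in these directions. With the rest as one connector, this is a barrier of order $4$.

Suppose one of the two directions leads along a free arc $e\subseteq G$ to a branch vertex $w\neq u$. Take $Y=\{u,w\}$, and as cells $A_u$, $e$, a short arc in the other direction at $u$, and short arcs in two other directions at $w$. This is a barrier of order $5$. If neither direction does, then $B_u$ contains no branch vertex and is the free arc $C\setminus\{u\}$.
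\end{proof}

\subsection{At most five points}

\begin{theorem}\label{t:five}
Let $n\le5$, and let $X$ be a graph-like compactification of a connected locally finite graph, or any graph-like continuum without cut points. Then $X$ is $n$-ac if and only if it has no barrier of order at most $n$.
\end{theorem}

\begin{proof}
Suppose there is no such barrier. By Lemma~\ref{l:mader} the marks lie on a disjoint union of an arc and circles, and we may assume that a circle $C$ occurs. Let $t\le3$ marks lie off $C$. If $t=1$, link that mark to $C$. So let $t\ge2$.

\smallskip
\textbf{Case 1:} \emph{$X$ has no cut point.} Apply Lemma~\ref{l:rooted} with $O_1=C$. Outcome (i) gives a solution, directly or by Lemma~\ref{l:one}.

In outcome (ii) we have $c_1\notin Y$. The connector containing $C$ has a genuine contact, since otherwise making it a cell gives a barrier of order $t+1$. Hence $|Y|\le t-2\le1$. By (O1) we may assume that all connectors have at least two contacts, counting the extra one. So there are at most $3(t-1-|Y|)$ contacts in all. Each cell has at least $2-|Y|$ contacts. Thus $(2-|Y|)t+1\le3(t-1-|Y|)$, which forces $t\ge4$, a contradiction.

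\smallskip
\textbf{Case 2:} \emph{$X=\gamma G$ has a cut point.} If $n=5$, Lemma~\ref{l:cut} shows that $C$ cannot contain two marks. So $n=4$, and the two marks $a,b$ off $C$ lie on an arc missing $C$. By Lemma~\ref{l:fork} in $X/C$, either there is a solution, or $a,b$ lie in disjoint connected open sets $W_a,W_b$ which miss $C$ and have one boundary point each. These points are not the contracted circle, because of that arc.

Let $u,v$ be the vertices given by Lemma~\ref{l:cut} for $a,b$. Then $W_a\subseteq A_u$ and $W_b\subseteq A_v$, in the notation of its proof. If $u=v$, the three sets $W_a,W_b,B_u$ give a barrier of order $3$. Otherwise $\overline{A_v}\subseteq B_u$. Then $Y=\{u\}$, with cells $A_u$, $\overline{A_v}$ and two short arcs from $u$ into $B_u$, gives a barrier of order $4$.
\end{proof}

Without cut points the list of barriers is short. Apply (O1), and move one contact into $Y$ from each connector that has an even number of them. Counting contacts, barriers of order at most $4$ amount to two points leaving at least four components. For order $5$ one must also exclude five cells with $|Y|=3$ and no connector, with $|Y|=2$ and one connector with three contacts, or with $|Y|=1$ and either one connector with five contacts or two with three each.

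\subsection{Six points}

\begin{theorem}\label{t:six}
A graph-like compactification $X=\gamma G$ of a connected locally finite graph is $6$-ac if and only if
\begin{enumerate}
\item[(a)] $X$ has no barrier of order at most $6$, and
\item[(b)] there are no three pairwise disjoint open sets that each have at most two boundary points and contain a branch vertex.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity]
Let $V$ be one of three sets as in (b). Follow a path in $G$ from a branch vertex in $V$ to its first point $\zeta$ on $\partial V$, and let $w$ be the last branch vertex before $\zeta$. If two directions at $\zeta$ lie in $V$, mark them near $\zeta$. Otherwise mark two directions at $w$ that do not lead towards $\zeta$.

An arc through these two marks with no end in $V$ would meet $V$ in a single subarc joining the two boundary points. That subarc would use two directions at its end $\zeta$, or three at $w$. So an arc through all six marks would need three ends.
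\end{proof}

For the converse assume (a) and (b), and suppose that six marks have no solution. If $X$ has a cut point, then no circle contains two marks by Lemma~\ref{l:cut}, and Lemma~\ref{l:mader} gives a solution. So $X$ has no cut point.

\begin{lemma}\label{l:deg}
All vertices of $G$ have degree at most three. So a point at which four otherwise disjoint arcs end is a hub.
\end{lemma}

\begin{proof}
Let $u$ have degree at least four. Suppose a free arc $e\subseteq G$ joins $u$ to another branch vertex $w$. Then $Y=\{u,w\}$, with cells $e$, three further short arcs at $u$ and two at $w$, gives a barrier of order $6$. Otherwise, as $u$ is not a cut point, $G$ consists of rays from $u$ to a single hub, and there is a barrier of order $4$.
\end{proof}

A contact at a vertex of degree three can be dropped, or moved slightly along the direction that differs from the other two. So we may assume that each contact in $G$ is an edge point, with a cell on one side and a connector on the other. In the same way, if disjoint open sets have two boundary points each, we move those in $G$ to distinct unmarked edge points. We do so without further mention.

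\begin{lemma}\label{l:trade}
Consider a frame with $t\ge1$ cells in which $Y$ consists of hubs. Count $j$ branch vertices lying in no cell as extra contacts of their connectors. If $t+2j\le6$, then the capacity is at least $t+j-1$.
\end{lemma}

\begin{proof}
For $j=0$ this is (a). Otherwise follow a path in $G$ from one of the $j$ vertices, in a connector $K$, to its first point $\xi$ in a cell. Let $w$ be the last branch vertex before $\xi$. Make a small triod around $w$ a new connector. Extend the cell from $\xi$ up to this triod, and add short arcs beyond the other two legs as new cells.

Then $K$ loses the contact $\xi$ and gains two contacts, so we can drop one of its extra contacts without changing its count. We drop $w$ if it was one of them. Now $t$ has risen by two, $j$ has fallen by one and the capacity has risen by one. Apply induction on $j$.
\end{proof}

For a hub $p$, a \emph{$p$-side} is an open set, not dense, whose boundary consists of $p$ and an edge point of $G$. A \emph{pocket} is a $p$-side containing exactly two marks. It is \emph{greedy} if it contains two disjoint $p$-sides, and \emph{free} otherwise. A $p$-side, or an open set bounded by two edge points of $G$, that contains no branch vertex is a free arc. In particular, pockets contain branch vertices.

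\begin{lemma}\label{l:sides}
\begin{enumerate}
\item An open set with at most two boundary points and exactly two marks is a pocket, after its boundary has been moved as above.
\item There are no four disjoint $p$-sides.
\item If a $p$-side $V$ is disjoint from a greedy pocket $W$ with hub $p$, then $X\setminus(V\cup W\cup\{p\})$ lies in a free arc.
\item If $W$ is a pocket and $z\in\partial W$, then an arc in $\overline W$ starts at $z$ and contains both marks of $W$. If $W$ is free, this arc can be chosen in $W\cup\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements follow from Lemma~\ref{l:trade}. In (1), suppose both boundary points lie in $G$. Short arcs at these points are the cells of a frame with two connectors, each containing a branch vertex. Here $t=j=2$ and the capacity is $2$.

For (2), take $Y=\{p\}$ and the four sides as cells. The rest contains a branch vertex as $G$ is connected. Here $t=4$, $j=1$ and the capacity is $3$.

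For (3), take $Y=\{p\}$, and as cells $V$, the two $p$-sides in $W$, and a short arc at the edge point on $\partial W$. The rest of $W$ is a connector with three contacts, and what remains is a connector $K$ with two. If $K$ contained a branch vertex, we would again have $t=4$, $j=1$ and capacity $3$. So $K$ lies in a free arc.

For (4), let $z'$ be the other boundary point, and use Lemma~\ref{l:fork}. In $\overline W$, one of the two sets it gives would miss $z'$, and $X$ would have a cut point. In $W\cup\{z\}$, both sets would have $z'$ on their boundary. This is impossible if $z'$ is an edge point, and makes $W$ greedy if $z'$ is the hub.
\end{proof}

An \emph{anchor} is a circle with at least two marks, or arises from a pocket $W$ as follows. If $W$ is greedy, the anchor is $\overline W$. If $W$ is free, we replace $W$ by a single new edge joining its boundary points, and the anchor is a closed arc inside that edge.

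We use at most two disjoint anchors at a time, and write $X'$ for the space after these replacements. It is again a compactification without cut points of a connected graph of maximum degree at most three. By Lemma~\ref{l:sides}(4), there is a solution if some arc in $X'$ contains all marks outside the anchors and meets each anchor just in one of its ends.

Call two marks \emph{confined} if they are the only marks in some open subset of $X'$ that has at most two boundary points and misses the anchors arising from pockets. Removing the closed new edges from such a set does not increase its number of boundary points. So confined marks lie in a pocket disjoint from the pockets in use.

\begin{lemma}\label{l:anchors}
Apply Lemma~\ref{l:rooted} in $X'$ to $j$ anchors and the $t\geq1$ marks outside them. If $c_i\notin Y$ is guaranteed for each circle among the anchors, then outcome \textnormal{(i)} holds.
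\end{lemma}

\begin{proof}
We have $t+2j\le6$. Consider outcome (ii), with no contact or point of $Y$ on the new edges other than possibly the points $c_i$. Use (O2) to remove from $Y$ all points of the graph outside the anchors. If $c_i\in Y$ comes from a free pocket, apply (O2) to the new edge, whose two ends leave room for the extra contact. The capacity does not rise, and each new edge now lies in a connector and misses the cells.

Suppose $c_i\in Y$ comes from a greedy pocket $W$ with hub $p$. Restore $W$, replace $c_i$ by $p$ in $Y$, and make the two $p$-sides in $W$ new cells. The rest of $W$ becomes a connector with three contacts, or is merged with the adjacent connector. This raises $t$ by two, lowers $j$ by one, and raises the capacity by at most one.

Restore all other circles and pockets. Each lies in a connector, misses the cells and contains a branch vertex, which we count as its extra contact. The capacity is still at most $t+j-2$, contradicting Lemma~\ref{l:trade}.
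\end{proof}

\begin{lemma}\label{l:theta}
Let $C$ be a circle with exactly two marks $x,y$, which are not confined. Let $E$ be an ear of $C$ through two more marks $a,b$, and let the last two marks belong to an anchor $O$ disjoint from $C\cup E$. Then there is a solution.
\end{lemma}

\begin{proof}
Let $B$ be the union of $O$ and a slightly shortened copy of the subarc $[a,b]$ of $E$. Contract $B$ to a point. Two points meeting all links from $C$ to $a$, $b$ and $B$ would lie on the two outer parts of $E$, and would confine $x,y$. So there are disjoint links from points $u,v,w$ of $C$ to $a$, $b$ and a point $m\in B$, respectively.

Redefine $E$ using the first two links. By (E1) and (E2) we may assume that $u,v$ lie in different segments and that $m\notin O$. So $m\in(a,b)$. Let $\Delta$ be the union of $C$, $E$ and the third link. Name $x,y$ so that $w$ lies on the $u$--$v$ arc of $C$ containing $y$.

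As the graph is connected, some link from $O$ to $\Delta$ ends in a point $z$ that is not a hub. By Lemma~\ref{l:deg}, $z\notin\{u,v,w,m\}$. If $z$ lies on the third link, follow that link to $w$ and use (E2). In all other cases (E2) applies directly, unless $z\in(a,b)$. If, say, $z$ lies between $a$ and $m$, then continue from $z$ through $a,u,x,v,b,m,w,y$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:six}]
\textbf{Case 1:} \emph{There is no pocket.} Consider the circles with at least two marks for which the other $t\ge1$ marks have a linkage of $t-1$ arcs avoiding the circle. One exists by Lemma~\ref{l:mader}. Let $C$ be one with as few marks as possible.

Lemma~\ref{l:anchors} gives an arc $P$ from $C$ and, as there is no solution, exactly one further circle $C'$. This circle was also a candidate, so $C$ has exactly two marks $x,y$. By Lemma~\ref{l:one}, $P$ has two marks $a,b$, and so $C'$ has two.

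Put $S=C\cup C'$. No ear of $S$ contains $a$ and $b$: it would give a solution directly if it joined $C$ to $C'$, and by Lemma~\ref{l:theta} otherwise. No circle in $X\setminus S$ contains $a$ and $b$ either. For as $a,b$ are not confined, it would have three disjoint links to $S$, and two of them would leave the same segment and give such an ear.

So a point $d$ separates $a$ from $b$ in $X\setminus S$. Each of $a,b$ lies on an arc from $d$ to $S$ through its own component of $X\setminus(S\cup\{d\})$. As there is no ear, all these arcs end in the same point $u$, say on $C$. Two of them form a circle $C''$ through $a,b$ that meets $S$ only in $u$, so $u$ is a hub. By the $n$-arc theorem in $X\setminus\{u\}$, the marks $a$ and $b$ lie in disjoint $u$-sides which miss $S$.

Repeat the last two paragraphs for $x,y$ and $C''\cup C'$. Since $C$ meets this set only in $u$, we obtain disjoint $u$-sides containing $x$ and $y$ which miss $C''$. Their boundaries lie on $C$, so the four sides are disjoint. This contradicts Lemma~\ref{l:sides}(2).

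\smallskip
\textbf{Case 2:} \emph{There is a pocket.} If there are two disjoint pockets, let $O_1,O_2$ be their anchors. These are disjoint by Lemma~\ref{l:sides}(3). Otherwise let $O_1$ be the anchor of a pocket. Lemma~\ref{l:anchors} then gives an arc from $O_1$ and one circle, together containing the other four marks, and we let $O_2$ be this circle. In both cases no two marks of $X'\setminus O_1$ lying outside the pocket anchors are confined: by (b) in the first case, and by assumption in the second.

Apply Lemma~\ref{l:anchors} to $O_1,O_2$. As there is no solution, exactly two marks $a,b$ remain, and they lie on a circle $C$ disjoint from $O_1\cup O_2$ and from some $O_1$--$O_2$ link $\Lambda$.

\smallskip
\textbf{Claim:} \emph{Let $E$ be an ear of $O_i$ that misses the other anchor and consists of two links to $C$ and an arc of $C$ through $a,b$. Then $O_i$ comes from a greedy pocket, $\Lambda$ ends at its hub, and $\Lambda$ meets $E$ nowhere else.}

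By Lemma~\ref{l:theta}, $O_i$ is not a circle. Follow $\Lambda$ from the other anchor. If it met $E\setminus O_i$, it would first do so on one of the two links, and continuing along $E$ would give a solution. So three otherwise disjoint arcs leave $O_i$. This is impossible for a free pocket. For a greedy one, only one arc can leave through the edge point, and the claim follows.

\smallskip
There are three disjoint links from $C$ to $O_1\cup\Lambda\cup O_2$. Two of them, $L$ and $L'$, leave the same segment $\sigma$ of $C$, and they extend to an ear $E$ through $a,b$. Together with $\Lambda$ this gives a solution, unless both ends of $E$ lie on the same anchor, say $O_1$. By the claim, $O_1$ comes from a greedy pocket with hub $p$. Observe that
\begin{itemize}
\item[$(\dagger)$] a link from $O_2$ to $O_1\cup C\cup E$ that ends in $(\sigma\cup L\cup L')\setminus O_1$ gives a solution.
\end{itemize}

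In $X'\setminus\{p\}$ there are two disjoint links $M,M'$ from $O_2$ to $O_1\cup C\cup E$. Otherwise, after restoring any free pocket, we would get a $p$-side missing $O_1\cup C$, contrary to Lemma~\ref{l:sides}(3). These links cannot end in $O_1$, so by $(\dagger)$ both end in the other segment $\sigma'$ of $C$. They extend to an ear $E'$ of $O_2$ through $a,b$. By the claim, $O_2$ also comes from a greedy pocket, and $\Lambda$ joins the two hubs and otherwise misses $\Delta=O_1\cup O_2\cup E\cup E'$.

Follow a path in $G$ from the interior of $\Lambda$ to its first point $z$ in $\Delta$. Then $z\notin O_1\cup O_2$, and each of the two hubs has an arc to $z$ that otherwise avoids $\Delta$. If $z\in\sigma\cup L\cup L'$, then $(\dagger)$ gives a solution. Otherwise $z\in\sigma'\cup M\cup M'$, and the symmetric argument does. This contradiction completes the proof.
\end{proof}

\subsection{Graphs of minimum degree three}

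Call a bridge $e$ of $G$ \emph{narrow} if the closures in $\gamma G$ of the two components of $G-e$ share exactly one point.

\begin{cor}\label{c:cubic}
Let $G$ have minimum degree at least three. Then $X=\gamma G$ is $6$-ac if and only if
\textnormal{(i)} $G$ is cubic,
\textnormal{(ii)} deleting at most six edges from $X$ never leaves four or more components, and
\textnormal{(iii)} any three narrow bridges lie on a path of $G$.
\end{cor}

\begin{proof}
Three narrow bridges lie on no path exactly when they cut off three disjoint sides. Suppose $X$ is $6$-ac. Then (iii) follows from (b). If $X$ had a cut point, then by Lemma~\ref{l:cut} it would contain no circle, and any vertex would give a barrier of order $3$. So Lemma~\ref{l:deg} gives (i), and by Lemma~\ref{l:trade} no two edges disconnect $X$. A counterexample to (ii) would therefore have four components, each incident with three of the edges, and this is a barrier of order $6$.

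Conversely, assume (i)--(iii). No set of at most two edges disconnects $X$. Otherwise take an edge in a minimal such set, and delete also all edges adjacent to it, contradicting (ii). So $X$ has no cut point, and three sets as in (b) would be cut off by narrow bridges, contradicting (iii).

Suppose there is a barrier of order $t\le6$. By (O2) and (O1) we may assume that $Y$ consists of hubs, that contacts in $G$ are edge points, and that each of the $c$ connectors has at least two contacts. Let $N$ be the number of contacts and $s=t-2-|Y|$. Then $c\le s$ and $N\le2s+c$. As $X\setminus Y$ is connected, $N\ge t+c-1$, and so $|Y|\le1$.

If $|Y|=1$, a cell with only one contact is cut off by a narrow bridge, so there are at most two such cells. Then $2t-2\le N\le3(t-3)$, which is impossible.

If $Y=\emptyset$, then $2t\le N\le3(t-2)$. So $t=6$, there are four connectors with three contacts each, and each cell has two contacts. From each cell delete a contact lying in $G$, and add the cell to the connector at its other contact. This splits $X$ into four open sets, each entered in three directions from the deleted points. As three is odd, each set contains a vertex. This contradicts (ii).
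\end{proof}

In the one-point compactification, every bridge with two infinite sides is narrow and every other bridge violates (ii). This gives the statement in the introduction.

The function $f$ of Theorem~\ref{t:peano} comes from Ramsey's theorem and the grid theorem, and we have not determined its order of growth.

\begin{prob}
Can $f(n)$ be bounded by a polynomial in $n$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{BCW} M. Bentert, D. Cavallaro and S. Wiederrecht, \emph{A dichotomy for terminal cyclability}, arXiv:2611.06234.
\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{EGKM} B. Espinoza, P. Gartside, M. Kovan-Bakan and A. Mamatelashvili, \emph{Strong arcwise connectedness}, Houston J. Math. 43 (2017).
\bibitem{GMP} P. Gartside, A. Mamatelashvili and M. Pitz, \emph{$n$-Arc connected graphs}, arXiv:1801.00179.
\bibitem{GP} P. Gartside and M. Pitz, \emph{$n$-arc and $n$-circle connected graph-like spaces}, arXiv:1807.02094.
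\bibitem{Ka} K. Kawarabayashi, \emph{An improved algorithm for finding cycles through elements}, Proc. IPCO 2008.
\bibitem{KP} P. Knappe and M. Pitz, \emph{Circuits through prescribed edges}, arXiv:1810.09323.
\bibitem{KW} S. Kratsch and M. Wahlstr\"om, \emph{Representative sets and irrelevant vertices: new tools for kernelization}, J. ACM 67 (2020).
\bibitem{Ma} W. Mader, \emph{\"Uber die Maximalzahl kreuzungsfreier $H$-Wege}, Arch. Math. 31 (1978), 387--402.
\bibitem{MSW} D. Marx, P. Seymour and P. Wollan, \emph{Rooted grid minors}, arXiv:1307.8138.
\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B 52 (1991), 153--190.
\bibitem{Wa} M. Wahlstr\"om, \emph{Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem}, arXiv:1301.1517.
\bibitem{WM} M. E. Watkins and D. M. Mesner, \emph{Cycles and connectivity in graphs}, Canad. J. Math. 19 (1967), 1319--1328.
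\bibitem{Wh1} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc., 1942.
\bibitem{Wh2} G. T. Whyburn, \emph{On $n$-arc connectedness}, Trans. Amer. Math. Soc. 63 (1948), 452--456.
\end{thebibliography}

\end{document}
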